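# Vertex Operators and a Counterexample to Okounkov's Conjecture on Hilbert Schemes of Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okounkov conjectured that the normalized tautological integrals over the Hilbert schemes of points of a threefold are polynomials in the odd $q$-zeta values and their derivatives. Using the vertex operators of Berman, Gao and Tan, we compute all two-point series of $\mathbb C^3$ with Calabi–Yau weights, and we prove that the conjecture fails for $\mathrm{ch}_2\mathrm{ch}_4$ and $\mathrm{ch}_3\mathrm{ch}_3$.

## §0. Introduction

This paper concerns the descendent series of Donaldson–Thomas theory in degree zero. In [O], Okounkov made three conjectures on multiple $q$-zeta values. The first describes the algebra $\mathsf{qMZV}$ which they span, and its stability under $q\,d/dq$ was proved in [BKM]. The second places the tautological integrals over Hilbert schemes of surfaces in $\mathsf{qMZV}$; for progress on it see [QY], [ACCX], [HM] and [Mo]. The third predicts that for threefolds one needs only the much smaller algebra $\mathsf{oqZ}$, generated by the odd $q$-zeta values and their derivatives. To our knowledge it has remained open.

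We show that the third conjecture is false for $\mathbb C^3$. The failure persists if we drop its bounds on weight and depth, adjoin all quasimodular forms, and allow rational functions of $q$ as coefficients. The example is equivariant, as the conjecture is. We make no claim about the non-equivariant series of projective threefolds considered in [OOP].

Our method comes from [BGT]. There one attaches a vertex operator $X(a,z)$ to every non-zero scalar $a$ by separating the arguments of two fermions, and the commutator of the operators attached to $a$ and $b$ is expressed through the one attached to $ab$. With Calabi–Yau weights, the Chern character of the tautological bundle is a sum of such operators over the slices of a plane partition. The commutator formula turns a product of two such sums into basic hypergeometric series. The slicing is due to [OR], and the zero modes of these operators were used in [BO] and [OP]. An analogous two-point formula for ordinary partitions is in [CW].

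Section one states the conjecture and collects classical formulas. In the second section we compute the two-point series. The third section studies them under $\tau\mapsto-1/\tau$, using a contour integral which factorizes in the manner of [GK]. In the fourth section we prove that the generators of $\mathsf{oqZ}$ are algebraically independent, as was also expected in [O], and deduce the counterexample. The place to look was suggested by single-valued multiple zeta values [Br], where polynomials in odd zeta values first fail to suffice in weight eleven. That analogy is not used in the proofs.

## §1. Preliminaries

We write $(a)_\infty=\prod_{j\ge0}(1-aq^j)$ and $(a)_n=(a)_\infty/(aq^n)_\infty$ for $n\in\mathbb Z$. A symbol with several arguments denotes a product. Put $D=q\,d/dq$ and $g_n=\sum_{m,d\ge1}d^{n-1}q^{md}$, so that
$$\log\frac{(qe^z)_\infty}{(q)_\infty}=-\sum_{n\ge1}g_n\frac{z^n}{n!}.\tag{1.1}$$
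The odd $q$-zeta values of [O] are $Z(2k+1)=\sum_{m\ge1}q^{mk}(1+q^m)/(1-q^m)^{2k+1}$ for $k\ge1$. They have the same rational span as $g_3,g_5,\dots$. Hence
$$\mathsf{oqZ}=\mathbb Q[\,D^lg_n:\ n\ge3\text{ odd},\ l\ge0\,].$$

Let $Y$ be a nonsingular quasi-projective threefold with a torus action whose fixed locus is proper, and let $\mathcal L$ be an equivariant line bundle. For a characteristic class $f$, let $\langle f\rangle$ be the series
$$\sum_n(-q)^n\int_{[\mathrm{Hilb}(Y,n)]^{\rm vir}}f(\mathcal L^{[n]})$$
divided by its value at $f=1$. The cumulants of this average are called the connected series. In particular, $\langle f;g\rangle=\langle fg\rangle-\langle f\rangle\langle g\rangle$.

**Conjecture 1.2** ([O, Conjecture 3], without its bounds on weight and depth). *The connected series of the classes $\mathrm{ch}_k$ lie in $\Bbbk\otimes\mathsf{oqZ}$, where $\Bbbk$ is the space of equivariant integrals $\int_Y\gamma\,(c_1c_2-c_3)$.*

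We take $Y=\mathbb C^3$ and $\mathcal L=\mathcal O$, and we let $t_1,t_2,t_3$ be the weights of the coordinates. Then $\Bbbk\subset(t_1t_2t_3)^{-1}\mathbb Q[t_1,t_2,t_3]$. The fixed points are the plane partitions $\pi\subset\mathbb Z_{\ge0}^3$. On the plane $t_1+t_2+t_3=0$, the localization weight of $\pi$ is $(-1)^{|\pi|}$ by [MNOP, §4]. We work on this plane from now on, where therefore
$$\langle f\rangle=\frac{\sum_\pi f(\pi)q^{|\pi|}}{\sum_\pi q^{|\pi|}},\qquad \mathrm{ch}_k(\pi)=\frac1{k!}\sum_{(i_1,i_2,i_3)\in\pi}(i_1t_1+i_2t_2+i_3t_3)^k.\tag{1.3}$$
MacMahon's formula $\sum_\pi q^{|\pi|}=\prod_n(1-q^n)^{-n}$ gives $\langle\mathrm{ch}_0;\mathrm{ch}_0\rangle=Dg_3$.

We need Ramanujan's sum, a case of Jackson's transformation, and the $q$-Gauss sum [GR, (II.29), (III.4), (II.8)]:
$$\sum_{n\in\mathbb Z}\frac{(A)_n}{(B)_n}z^n=\frac{(q,B/A,Az,q/Az)_\infty}{(B,q/A,z,B/Az)_\infty},\qquad |B/A|<|z|<1,\tag{1.4}$$
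$$\sum_{n\ge0}\frac{(B)_n}{(C)_n}z^n=\sum_{n\ge0}\frac{(C/B)_n(-Bz)^nq^{\binom n2}}{(C)_n(z)_{n+1}},\qquad |z|<1,\tag{1.5}$$
$$\sum_{n\ge0}\frac{(A,B)_n}{(q,C)_n}\Big(\frac C{AB}\Big)^n=\frac{(C/A,C/B)_\infty}{(C,C/AB)_\infty},\qquad |C/AB|<1.\tag{1.6}$$

Finally we recall Faddeev's quantum dilogarithm [Fa]. For $\operatorname{Re}\tau>0$ and $0<\operatorname{Re}z<1+\operatorname{Re}\tau$, set
$$S(z)=\exp\int_{\mathbb R+i0}\frac{e^{zw}}{(e^w-1)(e^{\tau w}-1)}\frac{dw}w .$$
Put $\mathbf e(z)=e^{2\pi iz}$, $q=\mathbf e(\tau)$ and $\tilde q=\mathbf e(-1/\tau)$. If also $\operatorname{Im}\tau>0$, then (see [N])
$$S(z)=\frac{(\mathbf e(z))_\infty}{(\tilde q\,\mathbf e(z/\tau);\tilde q)_\infty},\tag{1.7}$$
where the denominator has base $\tilde q$. The relation $S(z)=(1-\mathbf e(z))S(z+\tau)$ continues $S$ meromorphically in $z$. Moving the contour slightly up or down gives
$$S(z)\to1\quad(\operatorname{Im}z\to+\infty),\qquad S(z)\sim c(\tau)\,\mathbf e\Big(\!-\frac{z(z-1-\tau)}{2\tau}\Big)\quad(\operatorname{Im}z\to-\infty).\tag{1.8}$$
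Here $c(\tau)\neq0$, and both limits are locally uniform in $\tau$ and in $\operatorname{Re}z$ within the strip.

## §2. Vertex Operators and Plane Partitions

Our Fock space is the ring of symmetric functions. For $n>0$, the operator $\varepsilon(-n)$ is multiplication by the $n$-th power sum and $\varepsilon(n)$ is its adjoint, so that $[\varepsilon(m),\varepsilon(n)]=m\delta_{m+n,0}$. We write $\langle A\rangle_0$ for the constant term of $A\cdot1$. For $a\neq0,1$ define
$$X(a,z)=\frac1{1-a}\exp\Big(\sum_{n>0}\frac{1-a^n}n\varepsilon(-n)z^n\Big)\exp\Big(\sum_{n>0}\frac{a^{-n}-1}n\varepsilon(n)z^{-n}\Big).\tag{2.1}$$
In the notation of [BGT], this is $a^{-1/2}X_{11}(a,z)+(1-a)^{-1}$ in charge zero. For $f=\sum f_kz^k$, let $X_a[f]$ be the constant term in $z$ of $f(z)X(a,z)$.

**Lemma 2.2.** *Let $a,b,ab\ne1$, and let $f,g$ be Laurent polynomials. Then*

(i) $[X_a[f],X_b[g]]=X_{ab}[f(z)g(az)-g(z)f(bz)]$;

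(ii) $\langle X_a[f]\rangle_0=f_0/(1-a)$, *and*
$$\langle X_a[f]X_b[g]\rangle_0=\frac{f_0g_0}{(1-a)(1-b)}+\frac1{1-ab}\sum_{k\ge1}(a^{-k}-b^k)f_kg_{-k};$$

(iii) *$X_a[1]$ acts on the Schur function $s_\lambda$ by the scalar $\frac1{1-a}+\frac{1-a}a\sum_{(i,j)\in\lambda}a^{i-j}$, where $i$ is the row of a box and $j$ its column.*

*Proof.* Part (i) is [BGT, Theorem 2.37(i)] with $M=1$. Part (ii) follows by normal ordering $X(a,z_1)X(b,z_2)$. With $w=z_2/z_1$, this produces the factor
$$\frac{(1-w)(1-bw/a)}{(1-w/a)(1-bw)}=1+\frac{(1-a)(1-b)}{1-ab}\sum_{k\ge1}(a^{-k}-b^k)w^k.$$
For (iii), the boson–fermion correspondence gives the eigenvalue $\sum_{i\ge1}a^{i-1-\lambda_i}$ when $|a|<1$; see [OP, §2]. This equals the stated scalar. ∎

Take non-zero $x,y,x',y'$ in the open unit disc, and take $q=p^2$ sufficiently small. Put
$$x''=xx',\qquad y''=yy',\qquad a=xy,\qquad \kappa=\frac{1-a}{(1-x)(1-y)},$$
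$$V(\pi)=\sum_{(i_1,i_2,i_3)\in\pi}x^{i_1-i_3}y^{i_2-i_3},\qquad \Sigma=\frac1{(1-x)(1-y)}+\frac{1-a}aV.$$
One or two primes on a function of $(x,y)$ mean its value at $(x',y')$ or $(x'',y'')$. For example, $a''=aa'$. For $r\in\mathbb Z$ set
$$\varphi_r(z)=x^r\frac{(apq^rz,\ p/z)_\infty}{(pq^rz,\ p/az)_\infty}=y^{-r}\frac{(apz,\ pq^{-r}/z)_\infty}{(pz,\ pq^{-r}/az)_\infty}.\tag{2.3}$$
These functions are holomorphic for $|p/a|<|z|<|p|^{-1}$ and decay geometrically as $|r|\to\infty$. Their coefficients in $p$ are Laurent polynomials in $z$, so Lemma 2.2 applies to $O_r=X_a[\varphi_r]$.

**Lemma 2.4.** *We have $\langle\Sigma\rangle=\sum_r\langle O_r\rangle_0$ and*
$$\langle\Sigma\Sigma'\rangle=\sum_{r,r'}\langle O_rO'_{r'}\rangle_0-\sum_{r<r'}\langle[O_r,O'_{r'}]\rangle_0 .$$

*Proof.* The boxes of $\pi$ with $i_1-i_2=r$ form a partition $\lambda^r$, with row index $\min(i_1,i_2)$ and column index $i_3$. Let $\Gamma_\pm(w)=\exp\sum_{n>0}w^n\varepsilon(\pm n)/n$. By [OR],
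$$\sum_\pi q^{|\pi|}=\langle\cdots\Gamma_+(pq)\Gamma_+(p)\,\Gamma_-(p)\Gamma_-(pq)\cdots\rangle_0 .$$
The intermediate states are the $s_{\lambda^r}$, with $r=0$ in the middle and $r$ increasing to the left.

By Lemma 2.2(iii), inserting $\Sigma$ amounts to inserting $X_a[1]$ at position $r$ and summing over $r$, with weight $x^r$ for $r\ge0$ and $y^{-r}$ for $r<0$. Now move each $\Gamma_+$ to the right and each $\Gamma_-$ to the left. On passing $X(a,z)$, the operators $\Gamma_+(w)$ and $\Gamma_-(w)$ produce the factors
$$\frac{1-awz}{1-wz}\qquad\text{and}\qquad\frac{1-w/z}{1-w/az}.$$
So the weighted insertion at $r$ becomes $O_r$. Two insertions appear with the larger index on the left, which gives the second formula. ∎

**Lemma 2.5.** *Let $\Phi=\sum_r\varphi_r=\sum_k\Phi_kz^k$, and put*
$$F=\frac{(qa,q/x,q/y)_\infty}{(q/a,qx,qy)_\infty}.$$
*For $k\ge0$,*
$$\Phi_k=\kappa F\,\frac{(x)_k}{(q/y)_k}\,p^k,\qquad \Phi_{-k}=\kappa F\,\frac{(y)_k}{(q/x)_k}\Big(\frac pa\Big)^k .$$
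*In particular, $\langle\Sigma\rangle=F/((1-x)(1-y))$.*

*Proof.* Formula (1.4) gives
$$\sum_{r\in\mathbb Z}x^r\frac{(xy\,pq^rz)_\infty}{(pq^rz)_\infty}=\frac{(q,xy,pxz,p/xz)_\infty}{(x,y,pz,p/z)_\infty}.\tag{2.6}$$
Hence $\Phi=(q,a,pxz,p/xz)_\infty/(x,y,pz,p/az)_\infty$. Expand this by (1.4), with $A=x$, $B=q/y$ and argument $pz$. ∎

Define
$$U(x,y,x',y')=\sum_{k\ge1}\frac{(x,y')_k}{(q/y,q/x')_k}\Big(\frac q{a''}\Big)^k,\qquad \Omega=1+U(x,y,x',y')+U(x',y',x,y).$$
A bar denotes inversion of $x,y,x',y'$, with $q$ unchanged. The main result of this section is the following.

**Theorem 2.7.** *As power series in $q$ whose coefficients are rational in $x,y,x',y'$,*
$$\langle V;V'\rangle=\Delta\,\big(FF'\,\Omega-F''\,\bar\Omega\big),\qquad \Delta=\frac{a''}{(1-a'')(1-x)(1-y)(1-x')(1-y')}.$$

Two more lemmas are needed to evaluate the commutators in Lemma 2.4.

**Lemma 2.8.** *For $|z|=1$ we have $\sum_{r\le r'}\varphi_r(z)\varphi'_{r'}(az)=h\,\Phi''(z)$, where*
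$$h=\sum_{n\ge0}T_n,\qquad T_n=\frac{(a',x'')_n}{(x')_{n+1}(a'')_n}\,y^n.$$

*Proof.* With $w=pq^rz$ we have
$$\varphi_r(z)\varphi'_{r+n}(az)=\varphi''_r(z)\,x'^{\,n}\frac{(aw)_n}{(a''w)_n}.$$
Summing over $n\ge0$ by (1.5), the left side of the lemma becomes
$$\frac{(p/z)_\infty}{(p/a''z)_\infty}\sum_{r\in\mathbb Z}\sum_{n\ge0}\frac{(a')_n(-ax'pz)^nq^{\binom n2}}{(x')_{n+1}}\,(q^nx'')^r\,\frac{(q^na''pq^rz)_\infty}{(pq^rz)_\infty}.$$
The general term is $O\big(|y|^n\max(|x''|,|y''|)^{|r+n|}\big)$, so we may sum over $r$ first. Apply (2.6) with $(q^nx'',y'')$ in place of $(x,y)$. The sum over $r$ is its value at $n=0$ multiplied by
$$(-px''z)^{-n}q^{-\binom n2}\frac{(x'')_n}{(a'')_n}.$$
Since $ax'/x''=y$, the lemma follows. ∎

**Lemma 2.9.** *The difference $\kappa''h-\kappa\kappa'\bar U$ is independent of $q$.*

*Proof.* Let $*$ denote the substitution $(x,y,x',y')\mapsto(x/q,qy,qx',y'/q)$. It fixes $a,a',x'',y''$. Dividing by $T_n$, one checks that
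$$(1-a''q^{n-1})T_n-(1-a''q^n)T_{n+1}=(1-y)T_n-\frac{qx'y(1-x/q)(1-y'/q)}{1-x'}\,T_n^*.$$
Put $m=(1-x')(1-y)h$ and $b=qx'y/((1-qx')(1-qy))$. Summing over $n$ gives
$$m=1-a''/q+b\,(1-x/q)(1-y'/q)\,m^*.\tag{2.10}$$
Next set
$$\mu=\frac{(1-a)(1-a')(1-x'')(1-y'')}{1-a''},\qquad \nu=\frac{x+y'-xy'(x'+y)}{1-a''},\qquad m_0=1-x'y\,\nu .$$
Then $\mu^*=\mu$ and $\nu^*=\nu/q$. Expansion shows that
$$\mu=(1-x)(1-y')\,m_0+(1-x')(1-y)(\nu-xy').$$
Apply $*$ to this identity, multiply by $b$, and combine with (2.10). For $W=(1-x)(1-y')(m-m_0)/\mu$ we obtain
$$W=\frac{(1-1/x)(1-1/y')\,qa''}{(1-qy)(1-qx')}\,(1+W^*).$$

After $k$ iterations, $W$ is the sum of the first $k$ terms of $\bar U$, plus the $k$-th term times $W^{*k}$. That term is $O(|qa''|^k)$. Both $m^{*k}$ and $m_0^{*k}$ are $1+O(q^k)$, so $W^{*k}=O(|q|^{-k})$. Since $|a''|<1$, the remainder tends to zero and $W=\bar U$. Thus
$$\kappa''h-\kappa\kappa'\bar U=\frac{\kappa''m_0}{(1-x')(1-y)}.\qquad∎$$

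*Proof of Theorem 2.7.* Let $h^\dagger$ be $h$ with $(x,y)$ and $(x',y')$ interchanged. By Lemma 2.8,
$$\sum_{r<r'}\big(\varphi_r(z)\varphi'_{r'}(az)-\varphi'_{r'}(z)\varphi_r(a'z)\big)=(h+h^\dagger-1)\Phi''(z)-\Phi'(z)\Phi(a'z).$$
Lemmas 2.2, 2.4 and 2.5 now give
$$\begin{aligned}(1-a'')\langle\Sigma;\Sigma'\rangle&=\sum_{k\ge1}(a^{-k}-a'^{\,k})\Phi_k\Phi'_{-k}+\sum_{k\in\mathbb Z}a'^{\,k}\Phi_k\Phi'_{-k}-(h+h^\dagger-1)\Phi_0''\\&=\kappa\kappa'FF'\,\Omega-\kappa''(h+h^\dagger-1)F''.\end{aligned}$$
By Lemma 2.9, $\kappa''(h+h^\dagger-1)-\kappa\kappa'\bar\Omega$ is independent of $q$. It is zero, because $\langle\Sigma;\Sigma'\rangle$ vanishes at $q=0$. Finally, $\langle\Sigma;\Sigma'\rangle=(1-a)(1-a')\langle V;V'\rangle/a''$. ∎

## §3. Modular Transformations

We now regard our series as functions of $\tau$ in the upper half-plane $\mathbb H$. We use the following rings of meromorphic functions on $\mathbb H$.

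- $\mathcal K$ is the field of functions which continue meromorphically across every positive real point.
- $\mathcal K_0\subset\mathcal K$ is the field of functions which do so across every non-zero real point. It contains $\tau$ and $q$.
- $\mathcal P$ and $\tilde{\mathcal P}$ are the rings of holomorphic functions invariant under $\tau\mapsto\tau+1$ and under $\tau\mapsto\tau/(\tau+1)$, respectively. They consist of the functions of $q$ and of $\tilde q$.
- $\mathcal N=\mathcal K_0\tilde{\mathcal P}$ and $\mathcal R=\mathcal K_0[g_2,g_4,g_6]$.

Juxtaposition of two rings means the ring they generate. The ring $\mathcal R$ contains $D^lg_n$ for all even $n\geq 2$. The transformation laws of Eisenstein series show that $\mathcal R\subset\mathcal K_0\mathcal P\cap\mathcal N$.

**Lemma 3.1.** *The field $\mathcal K$ is linearly disjoint over $\mathcal K_0$ from each of $\mathcal K_0\mathcal P$ and $\mathcal N$.*

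*Proof.* It suffices to show that elements of $\mathcal P$, or of $\tilde{\mathcal P}$, which are linearly dependent over $\mathcal K$ are dependent over $\mathcal K_0$. Take a shortest relation $\sum k_if_i=0$, with $k_1=1$. Let $\sigma$ be the transformation which defines the ring in question. It maps the positive axis into itself, so $k_i\circ\sigma\in\mathcal K$. By minimality, $k_i\circ\sigma=k_i$. Every non-zero real point is sent into the positive axis by a power of $\sigma$. Hence $k_i\in\mathcal K_0$. ∎

For an index $\iota=(n,l)$ with $n\ge3$ odd and $l\ge0$, put
$$\xi_\iota=D^lg_n,\qquad \eta_\iota=D^l\big(\tau^{-n}g_n(-1/\tau)\big),\qquad \psi_\iota=\xi_\iota-\eta_\iota .$$
Then $\xi_\iota\in\mathcal P$ and $\eta_\iota\in\mathcal N$. The $\psi_{n,0}$ are the period functions studied in [BC].

**Lemma 3.2.** *The $\psi_\iota$ lie in $\mathcal K$. Together with $1$, they are linearly independent over $\mathcal K_0$.*

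*Proof.* By the Lipschitz formula, $g_n$ is a non-zero multiple of $\sum_{m\ge1,\,j\in\mathbb Z}(m\tau+j)^{-n}$. Since $n$ is odd, $\psi_{n,0}$ is the same multiple of
$$\zeta(n)(1+\tau^{-n})+2\sum_{m,j\ge1}(m\tau+j)^{-n}.$$
This proves the first assertion. If $r$ is a negative rational with denominator $N$, dominated convergence gives
$$\lim_{\epsilon\downarrow0}\epsilon^{n+l}\psi_{n,l}(r+i\epsilon)=c_{n,l}N^{-n},$$
where $c_{n,l}\neq0$ is independent of $r$.

Suppose that a non-empty finite sum $\sum k_{n,l}\psi_{n,l}$, with non-zero $k_{n,l}\in\mathcal K_0$, lies in $\mathcal K_0$. Choose a compact interval of the negative axis on which the sum is regular and all the $k_{n,l}$ are regular and non-zero. Let $M$ be the largest value of $n+l$ that occurs. Then
$$\sum_{n+l=M}k_{n,l}(r)\,c_{n,l}N^{-n}=0$$
for every rational $r$ in the interval. For large $N$ the term with the smallest $n$ dominates, which is a contradiction. ∎

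Fix complex numbers $t_1,t_2,t_3,u,v$ with $t_1+t_2+t_3=0$ and
$$t_1t_2t_3\,uv(u+v)(ut_2-vt_1)(ut_1-vt_2)\ne0.\tag{3.3}$$
Substitute $(x,y,x',y')=(e^{sut_1},e^{sut_2},e^{svt_1},e^{svt_2})$ and expand in $s$. Then $V=\sum_k(su)^k\mathrm{ch}_k$, and the bar becomes $s\mapsto-s$. By (1.1),
$$\log F=2\sum_{n\ge3\text{ odd}}\frac{t_1^n+t_2^n+t_3^n}{n!}(su)^ng_n.\tag{3.4}$$
Put $\rho=(FF'/F'')^{1/2}$. Then $\bar\rho=\rho^{-1}$, and
$$\rho=\exp\sum_{n\ge3\text{ odd}}d_ns^ng_n,\qquad d_n\in\mathbb C,\qquad d_3=-\tfrac32\,t_1t_2t_3\,uv(u+v).$$

**Proposition 3.5.** *We have $\rho\,U\in\rho\,\mathcal K((s))+\mathcal N((s))$.*

*Proof.* Write $x,y,x',y'$ as $\mathbf e(\alpha),\mathbf e(\beta),\mathbf e(\alpha'),\mathbf e(\beta')$, with exponents proportional to $s$. Let $\gamma$ be the sum of these four exponents. Put $\tilde x=\mathbf e(\alpha/\tau)$, and similarly for the other variables. Consider
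$$J(z)=\frac{S(z+\tau-\beta)\,S(z+\tau-\alpha')}{S(z+\alpha)\,S(z+\beta')}\,\frac{\mathbf e(z-\gamma z/\tau)}{1-\mathbf e(z/\tau)},\qquad I=\int_{c-i\infty}^{c+i\infty}J(z)\,dz,$$
where $0<c<\min(1,\operatorname{Re}\tau)$ and $s$ is small.

*Step 1: continuation.* By (1.8), $J$ is $O(|\mathbf e(z-\gamma z/\tau)|)$ at the upper end of the line and $O(|\mathbf e(-z)|)$ at the lower end. So the Taylor coefficients of $I$ in $s$ are holomorphic for $\operatorname{Re}\tau>0$. The same is true of $1/E$, where
$$E=\frac{S(\tau-\beta)S(\tau-\alpha')}{S(\alpha)S(\beta')}.$$

*Step 2: closing the contour.* Let $\tau$ lie in the open first quadrant. By (1.7), $J(z)=\mathbf e(-\gamma z/\tau)\,Q(\mathbf e(z))\,\tilde Q(\mathbf e(z/\tau))$, where
$$Q(w)=w\,\frac{(qw/y,\ qw/x')_\infty}{(xw,\ y'w)_\infty},\qquad \tilde Q(w)=\frac1{1-w}\,\frac{(\tilde q\tilde xw,\ \tilde q\tilde y'w;\tilde q)_\infty}{(\tilde qw/\tilde y,\ \tilde qw/\tilde x';\tilde q)_\infty}.$$
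Near $w=0$ we have $Q=O(w)$ and $\tilde Q=O(1)$. As $w\to\infty$,
$$Q(w/q)/Q(w)\to q/a'',\qquad \tilde Q(w/\tilde q)/\tilde Q(w)\to\tilde q\,\tilde a''.$$
Write $z=z_1+z_2\tau$ with $z_1,z_2$ real. Outside fixed small discs about the points of $\mathbb Z+\mathbb Z\tau$, it follows that
$$J(z)=O\big(e^{\epsilon|z|}\,|q|^{|z_2|}\,|\tilde q|^{\max(z_1,0)}\big),$$
where $\epsilon\to0$ with $s$. This bound decays exponentially in the right half-plane. Hence $I$ is $-2\pi i$ times the sum of the residues to the right of the line.

*Step 3: residues.* For small $s\ne0$ these poles are simple, by (3.3). They are
$$k\tau,\qquad \beta+j+m\tau,\qquad \alpha'+j+m\tau\qquad(k,j\ge1,\ m\ge0).$$
The first family contributes $\tau EU$ to $I$. The second contributes $-\tau\,\mathbf e(-\gamma\beta/\tau)\,\Pi R$, where
$$R=\sum_{j\ge1}(\tilde a'')^{-j}\operatorname*{Res}_{w=\tilde y\tilde q^{-j}}\tilde Q(w)\frac{dw}w,$$
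$$\Pi=\sum_{m\ge0}(a'')^{-m}Q(q^my)=y\,\frac{(q,\ q/x'',\ q/a')_\infty}{(a,\ y'',\ q/a'')_\infty}.$$
The last equality is (1.6) with $A=a$, $B=y''$ and $C=qy/x'$.

Both $R$ and $Q(1)/E$ depend only on $\tilde q$ and $s/\tau$, and both are meromorphic at $s=0$. So they lie in $\mathcal N((s))$, as does $\mathbf e(-\gamma\beta/\tau)$. With $\vartheta(w)=(qw,q/w)_\infty/(q)_\infty^2$, multiplying out the products gives
$$\Big(\frac{\rho\,\Pi}{Q(1)}\Big)^2=\Big(\frac{y(1-x)(1-y')}{(1-a)(1-y'')}\Big)^2\frac{\vartheta(x)\vartheta(y')\vartheta(x'')\vartheta(a')}{\vartheta(y)\vartheta(x')\vartheta(a)\vartheta(y'')\vartheta(a'')}.$$
By (1.1), $\log\vartheta$ involves only the $g_n$ with $n$ even. Thus $\rho\,\Pi/Q(1)\in\mathcal R((s))\subset\mathcal N((s))$.

The third family is obtained from the second by interchanging $y$ and $x'$, which preserves $J$, $E$ and $\rho$. Altogether,
$$\rho\,U=\rho\,\frac I{\tau E}+N,\qquad N\in\mathcal N((s)).$$
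The coefficients of $U-\rho^{-1}N$ are holomorphic on $\mathbb H$, and by Step 1 they continue across the positive axis. ∎

## §4. Applications

By Lemma 3.2 there are $\mathcal K_0$-linear maps $L_\iota:\mathcal K\to\mathcal K_0$ with $L_\iota(1)=0$ and $L_\iota(\psi_{\iota'})=\delta_{\iota\iota'}$. By Lemma 3.1 they extend to $\mathcal N$-linear maps $\mathcal K\mathcal N\to\mathcal N$, which vanish on $\mathcal N$.

Let $P$ be a polynomial over $\mathcal R$ in indeterminates $Z_\iota$, of degree $d\ge1$ and with top homogeneous part $P_d$. Expanding $P(\xi)=P(\eta+\psi)$ in powers of $\eta$, we find
$$L_\iota\big(P(\xi)\big)=P^\iota(\eta),\qquad P^\iota=\frac{\partial P_d}{\partial Z_\iota}+(\text{terms of degree}<d-1)\in\mathcal R[Z].\tag{4.1}$$

**Theorem 4.2.** *The $\xi_\iota$ are algebraically independent over $\mathcal K\mathcal R$, and so are the $\eta_\iota$. In particular, $\mathsf{oqZ}$ is a polynomial ring on its generators.*

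*Proof.* Suppose that $P(\xi)=0$, with $P\ne0$ of least degree $d$. Write $P=\sum k_iP^{(i)}$, where the $k_i\in\mathcal K$ are linearly independent over $\mathcal K_0$ and the $P^{(i)}\in\mathcal R[Z]$ have degree at most $d$. By Lemma 3.1, each $P^{(i)}(\xi)$ vanishes. So we may assume that $P\in\mathcal R[Z]$.

Choose $\iota$ with $\partial P_d/\partial Z_\iota\ne0$. By (4.1), the non-zero polynomial $P^\iota(Z-\psi)$ has degree $d-1$ and vanishes at $\xi$. This contradicts minimality. The assertion for $\eta=\xi-\psi$ follows. ∎

**Theorem 4.3.** *Let $t_1,t_2,t_3$ be non-zero complex numbers with sum zero. Then neither $\langle\mathrm{ch}_2;\mathrm{ch}_4\rangle$ nor $\langle\mathrm{ch}_3;\mathrm{ch}_3\rangle$ belongs to $\mathcal R[\xi]$. In particular, neither is a polynomial over $\mathbb C(q)$ in the series $D^lg_n$ with $n\ge2$ and $l\ge0$.*

*Proof.* Define
$$G=\sum_{j\ge0}G_js^j=(FF'F'')^{-1/2}\langle V;V'\rangle .$$
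Each $G_j$ is a form of degree $j$ in $u,v$, and $G_0=Dg_3=\xi_{3,1}$. By Theorem 2.7,
$$G=\Delta\,(\rho\,\Omega-\rho^{-1}\bar\Omega).$$
Since $\bar\Delta=-\Delta$, the series $G$ is even in $s$. By (3.4), the coefficient of $s^6$ in $\langle V;V'\rangle$ therefore differs from $G_6$ by a multiple of $g_3^2Dg_3$. So it suffices to show that the coefficients of $u^2v^4$ and $u^3v^3$ in $G_6$ are not in $\mathcal R[\xi]$.

Assume (3.3). Proposition 3.5 also applies after interchanging $u$ and $v$, and after replacing $s$ by $-s$. Hence
$$G\in\rho\,\mathcal K((s))+\rho^{-1}\mathcal K((s))+\mathcal N((s)).$$
Put $\Lambda=\sum d_ns^n\eta_{n,0}$. As $g_n-\eta_{n,0}\in\mathcal K$, we can write
$$G=A\cosh\Lambda+B\sinh\Lambda+N,\qquad A,B\in\mathcal K((s)),\quad N\in\mathcal N((s)).$$
Applying $L_\iota$ to each coefficient gives
$$L_\iota G=(L_\iota A)\cosh\Lambda+(L_\iota B)\sinh\Lambda .$$
The left side is $\delta+O(s)$, where $\delta=1$ if $\iota=(3,1)$ and $\delta=0$ otherwise.

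By Theorem 4.2, $\mathcal K_0[\eta]$ is a polynomial ring, so we may separate the parts which are even and odd in $\eta$. Since $d_3\ne0$, this yields
$$L_\iota A=\delta+O(s),\qquad L_\iota B=O(s^{-2}).$$
Now $\Lambda^2=d_3^2\eta_{3,0}^2s^6+O(s^8)$ and $\Lambda^3=O(s^9)$. Consequently
$$L_\iota G_6=\tfrac98\,\delta\,(t_1t_2t_3)^2u^2v^2(u+v)^2\,\eta_{3,0}^2+(\text{terms of degree}\le1\text{ in }\eta).\tag{4.4}$$
The coefficients of the binary form $G_6$ are linear combinations of its values at seven points satisfying (3.3). So (4.4) holds coefficient by coefficient.

Suppose that the coefficient of $u^2v^4$, or of $u^3v^3$, equals $P(\xi)$ with $P\in\mathcal R[Z]$. Compare (4.1) with (4.4), using Theorem 4.2. Every $P^\iota$ has degree at most two, and $P^{(3,1)}$ has degree exactly two. Hence $P$ has degree three, and
$$\frac{\partial P_3}{\partial Z_{3,1}}=c\,Z_{3,0}^2\quad(c\ne0),\qquad \frac{\partial P_3}{\partial Z_{3,0}}=0.$$
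These equations contradict the equality of mixed partial derivatives. ∎

**Corollary 4.5.** *Conjecture 3 of [O] is false for $\mathbb C^3$.*

*Proof.* Elements of $\Bbbk$ can be evaluated at any point with $t_1t_2t_3\ne0$. Conjecture 1.2 would therefore put both series of Theorem 4.3 in $\mathbb C\otimes\mathsf{oqZ}$. ∎

For the Calabi–Yau series with one or two insertions, there is no counterexample of smaller degree.

**Proposition 4.6.** *On the plane $t_1+t_2+t_3=0$, the algebra $\mathbb Q[t_1,t_2]\otimes\mathsf{oqZ}$ contains every $\langle\mathrm{ch}_k\rangle$, and every $\langle\mathrm{ch}_k;\mathrm{ch}_l\rangle$ with $k+l\le5$.*

*Proof.* The first assertion follows from Lemma 2.5 and (3.4). For the second it suffices to treat $G_2$ and $G_4$. They are symmetric forms of degrees $2$ and $4$ in the $t_i$, and hence multiples of powers of $t_1^2+t_2^2+t_3^2$. So we may take $(t_1,t_2,t_3)=(1,-1,0)$, where $F=1$ and $V=\sum_re^{sur}|\lambda^r|$. By [Ga],
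$$\sum_\pi\prod_rq_r^{|\lambda^r|}=\prod_{i,j\ge0}(1-q_{-j}\cdots q_i)^{-1}.$$
Differentiating the logarithm twice gives
$$G=\sum_{m,d\ge1}m\,q^{md}\prod_{w\in\{u,\,v,\,u+v\}}\frac{\sinh(dws/2)}{\sinh(ws/2)}.$$
Each Taylor coefficient of the product is an odd polynomial in $d$ divisible by $d^3$. Since $\sum m\,d^nq^{md}=Dg_n$, the assertion follows. ∎

**Remark 4.7.** The two-point series of Theorem 2.7 do lie in Okounkov's larger algebra. The $k$-th term of $U$ is
$$\frac{(1-1/x)(1-1/y')\,q^k}{(y-q^k)(x'-q^k)}\prod_{0<j<k}\frac{(1/x-q^j)(1/y'-q^j)}{(y-q^j)(x'-q^j)}.$$
So the Taylor coefficients of $U$ are linear combinations of the sums
$$\sum_{k>j_1>\dots>j_r>0}\frac{q^k}{(1-q^k)^{n_0}}\prod_i\frac1{(1-q^{j_i})^{n_i}},\qquad n_0\ge2,\ n_i\ge1.$$
These belong to the span of the Bradley–Zhao $q$-zeta values, which equals $\mathsf{qMZV}$ by [HMW]. By Theorem 2.7, every Calabi–Yau series $\langle\mathrm{ch}_k;\mathrm{ch}_l\rangle$ thus lies in $\mathbb Q[t_1,t_2]\otimes\mathsf{qMZV}$.
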